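# The arcsine law and a turning point for random walks with asymmetric time delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean position $\mu$ of a random walk with asymmetric time delays depends on the delay $\tau$. So far this was known from simulations and from exact solutions for small delays. We derive the dependence for all large delays up to $d^{2-\eta}$, where $2d$ is the width of the region of unbiased motion and $\eta>0$ is arbitrary. The result covers hyperbolic-tangent and step fitness functions and every strength $\omega$ of the bias. The stationary distribution approaches an explicit profile built from the arcsine law. The mean is linear at first, $\mu\approx-3\omega\tau/16$, and then saturates near $-d/3$. It is not monotone in the delay: for large $d$ it turns back at $\tau\approx0.229\,\omega^{-1/3}d^{5/3}$. For step functions we also prove, without taking any limit, the sign of $\mu$ and its monotonicity in $d$.

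**Introduction.** Feedback in a population is seldom immediate, and different strategies may feel it after different times. In deterministic replicator dynamics such strategy-dependent delays move the equilibria, as shown by Miękisz and Bodnar [1] and by Fic et al. [2]. Delayed random walks add noise to the picture. Ohira and Milton [3] and Ohira and Yamane [4] studied how a delay changes the fluctuations of a walker attracted to the origin. Miękisz and Wesołowski [5] identified stochastically stable cycles in delayed games.

Łopuszański and Miękisz [6] introduced a walk driven by two fitness functions, only one of which is read with a delay. They found that the stationary mean is displaced, although neither the noise nor the delay displaces it alone. For hyperbolic-tangent fitnesses with $|d|=20$ and $\tau\le68$, their simulations showed an initially linear dependence on $\tau$, with fitted slopes $-0.13$ and $0.14$. They concluded that the mean is monotone in the delay. For step fitnesses they gave an exact formula at $\tau=1$. Later work on noise and delays in games concerns fixation [7] and simulations of compartment models [8]. We know of no derivation of the dependence on $\tau$ found in [6].

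Here we give such a derivation. A walker that reaches the delayed boundary moves freely for $\tau$ more steps. It then receives a push proportional to the time it spent beyond the boundary, and this time obeys the arcsine law [9,10]. The walk therefore resembles a Brownian motion with random jumps from the boundary. The invariant density of such a process is known to be an averaged Green function [11,12], and our profile has this form. What is new is the emergence of these jumps from the delayed dynamics, their law, and the correction that reverses the dependence on $\tau$.

**Stochastic dynamics with time delays.** The walker $X_t\in\mathbb Z$ makes steps $\pm1$. As in [6], the probability of a step to the right is

$$
\frac12+\frac\omega2\,\big[f_A(X_{t-\tau})-f_B(X_t)\big],\qquad 0<\omega\le1. \tag{1}
$$

We allow any $f_A,f_B:\mathbb Z\to[0,1]$ such that, for an integer $d$ and fixed $K,\gamma>0$,

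$$
|f_A(x)-\mathbf 1_{x\le d}|\le Ke^{-\gamma|x-d|},\qquad |f_B(x)-\mathbf 1_{x\ge -d}|\le Ke^{-\gamma|x+d|}. \tag{2}
$$

Both models of [6] are included. The step model has $f_A=\mathbf 1_{x\le d}$ and $f_B=\mathbf 1_{x\ge-d}$. The smooth model has $f_A=\frac12[1-\tanh\rho(x-d)]$ and $f_B=\frac12[1+\tanh\rho(x+d)]$. We write $\pi(x)$ for the stationary distribution of the position and $\mu$ for its mean.

The walk $-X_t$ obeys (1) with the functions $1-f_A(-x)$ and $1-f_B(-x)$. Hence $\mu(-d)=-\mu(d)$ in the smooth model and $\mu(-d-1)=-\mu(d)$ in the step model. The sign reversal observed in [6] is thus an exact symmetry, and from now on $d\ge0$.

**Theorem 1.** *Consider the step model with $\omega=1$. For every $\tau\ge1$ there is a random variable $V$, whose law depends only on $\tau$, such that $EV<1$ and*

$$
\mu=\frac{EV^2-1-2d\,(1-EV)}{4d+2+2EV}\qquad\text{for all } d\ge\frac{\tau-1}2. \tag{3}
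$$

*In this range $\mu$ is strictly decreasing in $d$. Moreover, $\mu<0$ whenever $1\le\tau<2d$.*

To describe large delays, let $\xi$ have the arcsine law, $P(\xi\le x)=\frac2\pi\arcsin\sqrt x$ on $[0,1]$. For $\theta>0$ define a probability density on $[-1,1]$, and its mean, by

$$
D_\theta(x)=\frac{E\min(\theta\xi,1-x)}{\int_{-1}^1E\min(\theta\xi,1-y)\,dy},\qquad M(\theta)=\int_{-1}^1xD_\theta(x)\,dx .
$$

Put $R=(2-\theta\xi)_+$, where $x_+=\max(x,0)$. Integration gives

$$
1+M(\theta)=\frac{8-ER^3}{3\,(4-ER^2)}. \tag{4}
$$

So $M$ is continuous and $M>-1/3$. Also $M<0$, because $D_\theta$ is nonincreasing and not constant. The first three moments of $\xi$ are $1/2$, $3/8$ and $5/16$, so

$$
M(\theta)=-\frac{\theta\,(18-5\theta)}{6\,(16-3\theta)}\qquad\text{for }\theta\le2. \tag{5}
$$

For large $\theta$ we have $ER^k=2^k\pi^{-1}B(\frac12,k+1)\sqrt{2/\theta}+O(\theta^{-3/2})$, where $B$ is the beta function. Hence

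$$
M(\theta)=-\frac13+\frac{c_1}{\sqrt\theta}+O(\theta^{-1}),\qquad c_1=\frac{32\sqrt2}{315\pi}. \tag{6}
$$

**Theorem 2.** *Fix $\omega,K,\gamma$ and $\eta\in(0,1)$, assume (2), and put $\theta=\omega\tau/d$. As $\tau\to\infty$, uniformly over all $d$ with $\tau\le d^{2-\eta}$,*

$$
\sum_{x\in\mathbb Z}\Big|\pi(x)-\frac1dD_\theta\Big(\frac xd\Big)\Big|\to0,\qquad \mu=(1+o(1))\,d\,M(\theta). \tag{7}
$$

*If in addition $\tau/d\to\infty$, then*

$$
\mu=-\frac d3+(c_1+o(1))\frac{d^{3/2}}{\sqrt{\omega\tau}}+\Big(\frac5{24}+o(1)\Big)\frac\tau d. \tag{8}
$$

In particular, $\mu\sim-3\omega\tau/16$ for $1\ll\tau\ll d$.

**Corollary.** *Let $\eta<1/3$ and $d\to\infty$. Any delay $\tau_*$ that minimizes $\mu$ over $d\le\tau\le d^{2-\eta}$ satisfies*

$$
\tau_*\sim\Big(\frac{128\sqrt2}{525\pi}\Big)^{2/3}\omega^{-1/3}d^{5/3},\qquad \mu(\tau_*)+\frac d3\sim\frac{5\tau_*}{8d}.
$$

*Thus $\mu$ is not monotone in $\tau$ when $d$ is large.*

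Indeed, if $\tau/d$ stays bounded, then (7) keeps $\mu/d$ away from $-1/3$. Otherwise (8) applies, and we minimize the sum of its last two terms.

**Analytical results.** We first construct the walk in a convenient way. At time $t$ draw independent variables $a_t,b_t\in\{0,1\}$ with means $1-f_A(X_t)$ and $1-f_B(X_t)$. We say that an *$a$-mark* is emitted if $a_t=1$, and a *$b$-mark* if $b_t=1$. An $a$-mark is *delivered* $\tau$ steps after its emission.

Let $S_t$ be an independent simple symmetric random walk with $S_0=0$. If $b_t\ne a_{t-\tau}$, then with probability $\omega$ the walker steps by $b_t-a_{t-\tau}$. In all other cases it steps by $S_{t+1}-S_t$. The mean step is $\omega(b_t-a_{t-\tau})$. Since $a_{t-\tau}$ is not used before time $t$, averaging over the marks gives (1).

The position and the pending marks $(a_{t-\tau},\dots,a_{t-1})$ together form a Markov chain. We call its state *clean* if no mark is pending.

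*Proof of Theorem 1.* Here $a_t=\mathbf 1_{X_t>d}$. Since $\tau\le2d+1$, a walker at $-d-1$ is in a clean state and must step to the right. This state can be reached from every other one, and afterwards the walker stays in $[-d-1,d+\tau+1]$. So the stationary distribution is unique. Under it, let $j=P(X_t>d)$, and let $V$ be $X_t-d$ conditioned on $X_{t-\tau}>d$. Then $1-\tau\le V\le\tau+1$, and $V=\tau+1$ has positive probability.

All $a$-marks are emitted and delivered during bursts, which start in the clean state at $d+1$ and end at the next clean state. The bursts are independent and identically distributed, and the left boundary does not act during them. Now $P(V=v)$ is the mean number of deliveries at $d+v$ in a burst, divided by the mean number of all deliveries in a burst. It therefore does not depend on $d$.

Let $J_x=P(X_t=x,\,X_{t+1}=x+1)$. By stationarity the opposite step has the same probability, so $\pi(x)=J_{x-1}+J_x$. For $x\ge-d$ the steps from $x$ are unbiased unless a mark is delivered, so $J_{x-1}-J_x=P(X_t=x,\,X_{t-\tau}>d)$. Summing gives

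$$
J_x=j\,P(V>x-d),\qquad x\ge-d-1. \tag{9}
$$

The relations $1=2\sum_xJ_x$ and $\mu=\sum_x(2x+1)J_x$ now give (3). The derivative of (3) in $d$ is $-4\,\mathrm{Var}\,V$ divided by the squared denominator.

Inserting (9) in $j=\sum_{x>d}\pi(x)=J_d+2\sum_{x>d}J_x$, we obtain

$$
P(V\le0)=2E(V-1)_+>0. \tag{10}
$$

Hence $\mathrm{Var}\,V>0$ and $1-EV=E(V-1)_++E(-V)_+>0$. The range of $V$ gives

$$
EV(V-1)\le(\tau+1)E(V-1)_++\tau E(-V)_+\le(\tau+1)(1-EV).
$$

Thus $EV^2-1\le\tau(1-EV)$, and (3) is negative for $2d>\tau$. ∎

For $\tau=1$ we have $J_{d+1}=J_d/2$. By (9) and (10), $V$ then equals $0,1,2$ with probabilities $\frac12,\frac14,\frac14$. Formula (3) becomes $(1-2d)/(16d+14)$, as found in [6]. It holds at $d=0$ too. So the values at $d=0$ and $d=-1$ are $1/14$ and $-1/14$, which corrects $1/13$ and $-1/16$ in the preprint version of [6].

**Large time delays.** We now prove Theorem 2. Constants $c,C>0$ depend only on $\omega,K,\gamma,\eta$, and $\tau$ is large. A quantity is *negligible* if it is $O(\tau^{-k})$ for every $k$, uniformly in $d$. Put $Z_t=X_t+d$, $L=2d$, and

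$$
\lambda=\min(\tau,L),\quad r=\lceil\ln^2\tau\rceil,\quad \ell=L-r,\quad h=\sqrt\tau\ln^4\tau,\quad \varepsilon=\tau^{-1/4}\ln^7\tau .
$$

The condition $\tau\le d^{2-\eta}$ gives $h=o(\lambda)$ and $\varepsilon=o(\sqrt{\lambda/\tau})$. The predicted mean of $Z$ is $m=d(1+M(\theta))$. By (5) and (6), $c\lambda\le L-2m\le C\lambda$.

Write $Z_t=Z_0+Y_t-P_t+Q_t$, where

$$
P_t=\omega\sum_{0\le s<t}a_{s-\tau},\qquad Q_t=\omega\sum_{0\le s<t}b_s .
$$

Then $Y$ is a martingale with bounded increments. Let $\mathcal E$ be the event that the following hold up to time $n_*=\lceil\tau\ln^2\tau\rceil$:

- $a_t=0$ when $Z_t\le L-r$, and $a_t=1$ when $Z_t\ge L+r$;
- $b_t=0$ when $Z_t\ge r$, and $b_t=1$ when $Z_t\le-r$;
- both $S$ and $Y$ oscillate by at most $h$;
- $S_t\in[0,2r]$ for at most $h$ times $t<\tau$.

From any initial state, $P(\mathcal E^c)$ is negligible. For the first two items this follows from (2), and for the third from Azuma's inequality. For the last, $S$ visits a given site more than $k$ times in $\tau$ steps with probability at most $(1-c/\sqrt\tau)^k$.

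Let $Z_0=\ell$ and let $\mathcal E$ hold. Just after a $b$-mark the walker is at a site $\le r$. Hence $Z_t\le\ell-P_t+h$ if there has been no $b$-mark, and $Z_t\le r+h$ otherwise. From below, $Z_t\ge\ell-P_t-h$. Also $Z_t\ge-r-h$, since the mean step is nonnegative at sites $\le-r$. Therefore

$$
|Z_t-(L-P_t)_+|\le2h\qquad\text{for }t\le n_*. \tag{11}
$$

We divide the trajectory into cycles that start at $\ell$. The *active phase* lasts until the first time $\sigma\ge\tau$ at which the state is clean and $Z_\sigma\le\ell$. The *passive phase* then lasts until the walker is at $\ell$ again.

**Lemma 1.** *From any state with $Z_0\le L+r$, we have $P(\sigma>k\tau)\le Ce^{-ck}$.*

*Proof.* By Donsker's theorem, with probability at least $c$ we have $S_t\le-2r$ for all $t\in[\tau,2\tau]$. In the absence of $b$-marks, the steps of $Z$ do not exceed those of $S$. So on $\mathcal E$ we have $Z_t\le\max(Z_0+S_t,\,r+h)\le\ell$ for these $t$. No $a$-mark is emitted at these times, and $\sigma\le2\tau$.

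If this trial fails, we wait from time $2\tau$ until $Z\le L+r$ and try again. The wait starts at most $2\tau$ above that level. After its first $\tau$ steps, the mean step given by (1) is at most $-\omega/2$. By Azuma's inequality, the wait exceeds $k\tau$ with probability at most $Ce^{-ck}$. The number of trials has a geometric tail, and the claim follows. ∎

For the passive phase we solve a Poisson equation. Let $p(z)=\frac12+\frac\omega2[1-f_B(z-d)]$. For a function $F$ of polynomial growth, define $\Psi$ up to a constant by $\Psi(z+1)-\Psi(z)=g(z)$, where

$$
g(z)=\sum_{v\le z}w(v,z)F(v),\qquad w(v,z)=\frac1{p(v)}\prod_{i=v+1}^z\frac{1-p(i)}{p(i)} .
$$

Then $p(z)g(z)-(1-p(z))g(z-1)=F(z)$. So, given the state at time $t$, the mean increment of $\Psi(Z_t)$ is

$$
F(Z_t)-\frac\omega2\,a_{t-\tau}\,[g(Z_t)+g(Z_t-1)]. \tag{12}
$$

Always $0\le w\le2$. By (2), $w(v,z)=2+O(e^{-\gamma v})$ for $v\ge0$, and $w(v,z)\le Ce^{-c(\min(z,0)-v)}$ for $v<0$. We need two cases, to which we assign a scale $\Lambda$:

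$$
\begin{aligned}
&|F|\le1:&& g(z)=2\sum_{0\le v\le z}F(v)+O(1),&&\Lambda=1,\\
&F(z)=z-m:&& g(z)=z_+(z-2m)+O(L+|z|),&&\Lambda=\lambda .
\end{aligned} \tag{13}
$$

For $z\le L$, we have $|g(z)|\le CL$ in the first case and $|g(z)|\le CL(\lambda+L-z)$ in the second.

**Lemma 2.** *Start from a clean state at $z\le\ell$, and let $T$ be the hitting time of $\ell$. The probability of an $a$-mark before $T$ is negligible. In both cases of (13), the expectation $E\sum_{t<T}F(Z_t)$ is finite and differs from $\Psi(\ell)-\Psi(z)$ by $L$ times a negligible quantity. Both statements are uniform in $z$.*

*Proof.* First take $F=\chi$, where $\chi(v)=e^{-\gamma(\ell-v)/2}\mathbf 1_{v\le\ell}$. Then $0\le g\le C\chi$ at sites $\le\ell$, so $\Psi$ is nondecreasing and $\Psi(\ell)-\Psi(z)\le C$. Let $I_n=E\sum_{t<T\wedge n}\chi(Z_t)$.

An $a$-mark is emitted at $v\le\ell$ with probability at most $Ke^{-\gamma r}\chi(v)^2$. Hence (12) gives $I_n\le C+Ce^{-\gamma r}I_n$, and so $I_n\le C$. It follows that, for every fixed $k$,

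$$
E\sum_{t<T}a_t\,(\tau+L-Z_t)^k\quad\text{is negligible.} \tag{14}
$$

The case $k=0$ is the first claim.

A mark is delivered within distance $\tau$ of its site of emission. So (12) and (14), applied to $F(v)=1+v^2$ up to time $T\wedge n$, show that $E\sum_{t<T}(1+Z_t^2)<\infty$. This justifies optional stopping at $T$ in both cases of (13). By (14) and the bounds on $g$, the last term in (12) contributes $L$ times a negligible quantity. ∎

For the active phase, let $\Theta_n$ count the steps among the first $n$ during which the polygonal path of $S$ lies above zero. The Chung–Feller theorem [10] states that $P(\Theta_{2n}=2k)=4^{-n}\binom{2k}k\binom{2n-2k}{n-k}$. With Stirling's formula it gives

$$
\sup_x|P(\Theta_n\le x)-P(n\xi\le x)|\le Cn^{-1/2}. \tag{15}
$$

Put $u=\lceil\tau/\ln\tau\rceil$ and $\mathcal G=\mathcal E\cap\{\Theta_u\ge5h/\omega\}$. By (15), $P(\mathcal G^c)\le C\sqrt{h/u}\le\varepsilon/\ln^4\tau$.

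**Lemma 3.** *Start from the clean state at $\ell$. Let $N$ be the number of $a$-marks emitted before $\sigma$, and let $\Gamma$ be the time of the last one. On $\mathcal G$,*

$$
\sigma=\Gamma+\tau+1\le3\tau,\qquad \Theta_\tau-h\le N\le\Theta_{\tau+u},\qquad |Z_\sigma-(L-\omega N)_+|\le2h. \tag{16}
$$

*Moreover, uniformly in $v>0$,*

$$
P(\omega N>v,\ \mathcal G)-P(\omega\tau\xi>v)=o(1)\,P(\omega\tau\xi\le v)+O(\varepsilon), \tag{17}
$$

*and the left side vanishes for $v>2\tau$.*

*Proof.* On $\mathcal G$ we have $Z_t=\ell+S_t$ for $t\le\tau$. So for $n\le\tau$, at least $\Theta_n-h$ $a$-marks are emitted before time $n$.

The marks emitted before time $u$ have all been delivered by time $\tau+u$. They have also been delivered by any clean time $t\ge\tau$. From either moment on, $P_t\ge\omega(\Theta_u-h)\ge4h$. By (11), the walker then stays below $\ell$ up to time $n_*$ and emits no more $a$-marks. This shows that $\Gamma<\tau+u$ and $\sigma=\Gamma+\tau+1$. Since $P_\sigma=\omega N$, the last bound in (16) follows from (11).

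An $a$-mark at time $t$ requires $Z_t>\ell$. Then no $b$-mark has occurred earlier, so $Z_t\le\ell+S_t$ and $S_t>0$. Hence $N\le\Theta_{\tau+u}\le2\tau$.

Finally, (17) follows from (15) and the two bounds on $N$. Here we use that the distribution function of $\xi$ is Hölder continuous with exponent $1/2$, and that $P((\tau+u)\xi\le x)/P(\tau\xi\le x)\to1$ uniformly in $x>0$. ∎

*Proof of (7).* By Lemma 2, the expected sum of $F(Z_t)$ over a cycle equals $EH$, up to $L$ times a negligible quantity, where

$$
H=\sum_{t<\sigma}F(Z_t)+\Psi(\ell)-\Psi(Z_\sigma).
$$

We first bound $H$ for arbitrary initial pending marks. On $\mathcal E\cap\{\sigma\le n_*\}$, (11) gives $|Z_t|\le2L$ and $\ell-Z_\sigma\le C\lambda\ln^2\tau$. Since $\tau\le\lambda^2$, we get $|H|\le C\Lambda L\lambda\ln^4\tau$ on this event. In all cases $|Z_t-\ell|\le t$, so $|H|\le CL(\sigma+\tau)^2$. By Lemma 1 and the Cauchy–Schwarz inequality, the complementary event contributes $L$ times a negligible quantity.

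By Lemma 2, each cycle ends in a clean state except with negligible conditional probability. Start in the clean state at $\ell$, and let $\nu(F)$ be the expected sum of $F(Z_t)$ until a cycle first ends in that state. The expected number of cycles after the first is negligible. Together with the bound on $P(\mathcal G^c)$, this gives

$$
\nu(F)=E[H;\mathcal G]+O(\varepsilon\Lambda L\lambda). \tag{18}
$$

By Lemmas 1 and 2, the clean state at $\ell$ is reached from every state and has a finite mean return time. The stationary distribution is therefore unique, and the stationary mean of $F(Z)$ is $\nu(F)/\nu(1)$ by the regenerative ratio formula [13].

Let $|F|\le1$. By (13),

$$
\Psi(\ell)-\Psi(Z_\sigma)=2\sum_{v=0}^{\ell-1}F(v)\,[\ell-\max(Z_\sigma,v)]+O(\ell-Z_\sigma).
$$

On $\mathcal G$ the bracket equals $\min(\omega N,L-v)+O(h)$, and $\sigma\le3\tau=o(L\lambda)$. Integrating (17), we obtain

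$$
\nu(F)=2\sum_{v=0}^LF(v)\,E\min(\omega\tau\xi,\,L-v)+o(L\lambda), \tag{19}
$$

uniformly over such $F$. In particular, $\nu(1)$ is of order $L\lambda$. Dividing by it proves the first part of (7).

Now let $F(z)=z-m$ and $\Phi(z)=z^3/3-mz^2$. By (13), on $\mathcal G$ we have

$$
\Psi(\ell)-\Psi(Z_\sigma)=\Phi(L)-\Phi((Z_\sigma)_+)+O(rL\lambda).
$$

Equation (4) says exactly that $\Phi(L)=E\Phi((L-\omega\tau\xi)_+)$. Also $|\Phi'(L-v)|\le CL\lambda$ for $0\le v\le\min(L,4\tau)$. So (17) gives

$$
\begin{aligned}
E[\Phi(L)-\Phi((L-\omega N)_+);\mathcal G]&=\int_0^L\Phi'(L-v)\,\big[P(\omega N>v,\mathcal G)-P(\omega\tau\xi>v)\big]\,dv\\
&=o\big(L\lambda^2\sqrt{\lambda/\tau}\big).
\end{aligned}
$$

The event $\mathcal G\cap\{\omega N<L\}$ has probability $O(\sqrt{\lambda/\tau})$. On it, replacing $(L-\omega N)_+$ by $(Z_\sigma)_+$ changes $\Phi$ by $O(hL\lambda)$. Thus (18) becomes

$$
\nu(z-m)=E\Big[\sum_{t<\sigma}(Z_t-m)-\Phi((Z_\sigma)_+)\mathbf 1_{\omega N\ge L};\ \mathcal G\Big]+o\big(L\lambda^2\sqrt{\lambda/\tau}\big). \tag{20}
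$$

By (16), the expectation is $O(L\tau+Lh^2)=o(L\lambda^2)$. Hence $\mu-dM(\theta)=\nu(z-m)/\nu(1)=o(\lambda)$. Since $d|M(\theta)|\ge c\lambda$, this proves the second part of (7). ∎

*Proof of (8).* Let $\tau/L\to\infty$. Then $\lambda=L$, $m\sim L/3$, and $\nu(1)\sim L^2$ by (19). We evaluate the expectation in (20) in three steps.

(i) *The sum of positions.* On $\mathcal G$ we have $Z_t=L+O(h)$ for $t\le\tau$. Fix $\delta\in(0,1)$. By (15), with probability tending to one, $P_t\ge L$ for all $t\ge(1+\delta)\tau$. Then $|Z_t|\le2h$ for these $t\le\sigma$, by (11). As $|Z_t|\le2L$ throughout and $\delta$ is arbitrary,

$$
E\Big[\sum_{t<\sigma}Z_t;\mathcal G\Big]\sim L\tau .
$$

(ii) *The length of the active phase.* On $\mathcal G$, the time $\Gamma$ lies between the last $t<\tau$ with $S_t>2r$ and the last $t<\tau+u$ with $S_t>0$. Let $W$ be the Brownian limit of $S_{\lfloor\tau s\rfloor}/\sqrt\tau$. By Donsker's theorem both times, divided by $\tau$, converge jointly with the rescaled path to $G=\sup\{s\le1:W_s>0\}$.

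If $W_1>0$, then $G=1$. If $W_1<0$, then $G$ is the last zero before time $1$. This zero has the arcsine law [9] and is independent of the sign of $W_1$. So $EG=3/4$, and (16) gives $E[\sigma;\mathcal G]\sim7\tau/4$.

(iii) *The final position.* We claim that

$$
E[(Z_\sigma)_+^2;\ \mathcal G,\ \omega N\ge L]=o(\tau).
$$

On this event, the argument for (11) bounds $Z_\sigma$ by $r$ plus the oscillation of $Y$ on $[0,3\tau]$. That oscillation has fourth moment $O(\tau^2)$. It therefore suffices to show that $(Z_\sigma)_+/\sqrt\tau\to0$ in probability.

Fix $\delta\in(0,1)$. Almost surely $W$ is positive on a subset of $(G-\delta,G)$ of positive measure. Since $L=o(\tau)$, with probability tending to one at least $2L/\omega$ $a$-marks are emitted in $[\Gamma-\delta\tau,\Gamma]$. They are delivered in the last $\lceil\delta\tau\rceil+1$ steps before $\sigma$.

If these steps contain no $b$-mark, then $Z_\sigma\le L+3h-2L<0$. Otherwise $Z_\sigma$ is at most $r$ plus the oscillation of $Y$ over these steps. By the maximal form of Azuma's inequality, the oscillation over some window of this length in $[0,3\tau]$ exceeds $x\sqrt\tau$ with probability at most $C\delta^{-1}e^{-cx^2/\delta}$. Letting $\delta\to0$ proves the claim.

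Since $|\Phi(z)|\le CLz^2$ on $[0,L]$, the $\Phi$ term in (20) contributes $o(L\tau)$. By (i) and (ii), the expectation in (20) is therefore

$$
\Big(1-\frac13\cdot\frac74+o(1)\Big)L\tau=\Big(\frac5{12}+o(1)\Big)L\tau .
$$

Dividing by $\nu(1)\sim L^2$, we find

$$
\mu=dM(\theta)+\Big(\frac5{24}+o(1)\Big)\frac\tau d+o\big(d/\sqrt\theta\big).
$$

Together with (6), this is (8). ∎

**Discussion.** For large $d$, the mean position passes through three regimes as the delay grows.

- For $1\ll\tau\ll d$, the delayed boundary throws the walker back by $\omega\tau\xi$. This depletes a layer next to that boundary and gives the slope $-3\omega/16$.
- For $d\ll\tau\ll d^{5/3}$, almost every push carries the walker to the opposite boundary. The profile becomes triangular, with mean $-d/3$.
- For $d^{5/3}\ll\tau\le d^{2-\eta}$, the leading correction comes from the time spent waiting for the push, and the mean moves back towards the origin.

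The monotonicity inferred in [6] therefore does not extend to all delays. The constants above do not depend on the shape of the fitness functions within the class (2). For the step model with $\omega=1$, Theorems 1 and 2 together show that $\mu<0$ for all $1\le\tau\le d^{2-\eta}$ once $d$ is large.

Formula (5) shows that the dependence on $\tau$ is only approximately linear when $\tau$ is comparable to $d$. For $\omega=1$, the ratio $dM(\theta)/\tau$ changes from $-3/16$ at small $\theta$ to $-2/15$ at $\theta=2$. The slopes fitted in [6] are close in magnitude to the latter value. Theorem 2 is asymptotic, however, and gives no numerical error bound at $d=20$. In particular, the formula for $\tau_*$ requires $\tau_*\gg d$ and does not apply at that size.

Our results leave open delays of order $d^2$ and larger, for which the walker can cross the whole interval while marks are still pending. They also do not cover two nonzero delays, or the sign of $\mu$ for smooth fitness functions at small $\tau$.

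**References**

[1] J. Miękisz and M. Bodnar, Evolution of populations with strategy-dependent time delays, Phys. Rev. E **103**, 012414 (2021).

[2] M. Fic, F. Bastian, J. Miękisz, and C. Gokhale, Compartment model of strategy-dependent time delays in replicator dynamics, J. Theor. Biol. **601**, 112044 (2025).

[3] T. Ohira and J. G. Milton, Delayed random walks, Phys. Rev. E **52**, 3277 (1995).

[4] T. Ohira and T. Yamane, Delayed stochastic systems, Phys. Rev. E **61**, 1247 (2000).

[5] J. Miękisz and S. Wesołowski, Stochasticity and time delays in evolutionary games, Dyn. Games Appl. **1**, 440 (2011).

[6] K. Łopuszański and J. Miękisz, Random walks with asymmetric time delays, Phys. Rev. E **105**, 064131 (2022). Our comparisons refer to the preprint, arXiv:2104.05342.

[7] J. Mohamadichamgavi and M. Broom, The impact of time delay on mutant fixation in evolutionary games, arXiv:2403.09864.

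[8] J. Miękisz and J. Mohamadichamgavi, Intrinsic noise in structured replicator dynamics modelling time delays, arXiv:2412.20113.

[9] P. Lévy, Sur certains processus stochastiques homogènes, Compositio Math. **7**, 283 (1939).

[10] K. L. Chung and W. Feller, On fluctuations in coin-tossing, Proc. Natl. Acad. Sci. USA **35**, 605 (1949).

[11] I. Grigorescu and M. Kang, Brownian motion on the figure eight, J. Theor. Probab. **15**, 817 (2002).

[12] I. Ben-Ari and R. G. Pinsky, Ergodic behavior of diffusions with random jumps from the boundary, Stoch. Process. Appl. **119**, 864 (2009).

[13] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, New York, 2003), Chap. VI.
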